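\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage{amssymb,cite}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Boundary corrections for strong $\delta$-interactions]{On boundary corrections in the eigenvalue asymptotics for strong $\delta$-interactions}
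\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be a relatively compact piece, with a Lipschitz boundary $\Gamma$, of an orientable $C^4$ hypersurface in $\RR^{n+1}$, and let $E_j(\beta)$ be the eigenvalues of $-\Delta-\beta\delta_S$. For arcs and surfaces, $E_j(\beta)+\beta^2/4$ is known to converge to the $j$th Dirichlet eigenvalue $\mu_j$ of an effective operator on $S$. We find the next two terms, in any dimension. If $\mu_j$ is simple, with a normalized eigenfunction $\psi_j$, then
\[
E_j(\beta)=-\frac{\beta^2}{4}+\mu_j-\Big(1+\frac2\pi\Big)\frac1\beta\int_\Gamma|\partial_\bn\psi_j|^2+o\Big(\frac1\beta\Big)\quad\text{as }\beta\to+\infty,
\]
and no better remainder holds for all Lipschitz boundaries. For a $C^2$ boundary we also compute the term of order $\beta^{-2}$, with the remainder $o(\beta^{-2})$. Multiple eigenvalues are covered as well.
\end{abstract}

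\maketitle

\section{Introduction}

A Schr\"odinger operator with an attractive $\delta$-potential on a curve or a surface describes a particle which is bound to a thin structure but can tunnel through the surrounding space. The general theory of these operators goes back to \cite{BEKS}, and a survey is given in \cite{Ex08}. When the coupling constant $\beta$ is large, the bound states concentrate near the support, whose geometry then enters through an effective operator with eigenvalues $\mu_j$. Exner and Yoshitomi \cite{EY} proved for smooth planar loops that the $j$th eigenvalue equals $-\beta^2/4+\mu_j+\cO(\beta^{-1}\log\beta)$, and closed surfaces were treated in \cite{Ex03}.

If the support has a boundary, the effective operator carries the Dirichlet condition. This was shown for open arcs by Exner and Pankrashkin \cite{EP}, with the same remainder. For surfaces in $\RR^3$ it was shown by Dittrich, Exner, K\"uhn and Pankrashkin \cite{DEKP}, who obtained the remainder $o(1)$ for a Lipschitz boundary and $\cO(\beta^{-1}\log\beta)$ for a $C^2$ boundary. Later work has dealt with curves having cusps \cite{FP} or corners \cite{BKP}. As far as we know, the estimates of \cite{EP,DEKP} have not been improved. In this paper we keep the regularity assumptions of \cite{DEKP} and obtain one more term of the expansion in the Lipschitz case and two more terms in the $C^2$ case.

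We now fix the setting. Let $n\ge1$, let $\Sigma\subset\RR^{n+1}$ be an embedded $C^4$ hypersurface with a unit normal field $\nu$ and the surface measure $\sigma$, and let $S$ be a relatively compact open subset of $\Sigma$ with a Lipschitz boundary $\Gamma$. We denote by $\bn$ the \emph{inward} unit conormal of $\Gamma$. Integrals over $\Gamma$ refer to the $(n-1)$-dimensional Hausdorff measure, and all function spaces are real. The closed semibounded form
\[
h(u,u)=\int_{\RR^{n+1}}|\nabla u|^2dx-\beta\int_Su^2d\sigma,\qquad \cD(h)=H^1(\RR^{n+1}),
\]
generates a self-adjoint operator $H$ with the essential spectrum $[0,\infty)$, see \cite{BEKS}. We write $\Lambda_j(T)$ for the $j$th lowest eigenvalue of an operator $T$, counting multiplicities, and put $E_j(\beta):=\Lambda_j(H)$.

From now on $\nabla$, $\dv$ and $\Delta$ act along $\Sigma$. Let $A:=d\nu$ be the shape operator, $p_k:=\tr A^k$, and
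\begin{equation}\label{eq-V}
\begin{aligned}
V&:=\tfrac14p_1^2-\tfrac12p_2,\\
V_2&:=\tfrac14p_2^2+\tfrac12p_1p_3-\tfrac32p_4+\tfrac14|\nabla p_1|^2-\tfrac14\Delta p_2-\dv(A\nabla p_1).
\end{aligned}
\end{equation}
For $n=2$ one has $V=K-M^2$ in terms of the Gauss and mean curvatures. For $\mu\in\RR$ put
\[
\fa_\mu(f,g):=\int_S\big(\nabla f\cdot\nabla g+(V-\mu)fg\big)d\sigma,\qquad f,g\in H^1(S).
\]
The effective operator $L=-\Delta+V$ in $L^2(S)$ is generated by $\fa_0$ on $H^1_0(S)$, and $\mu_j:=\Lambda_j(L)$.

Fix an eigenvalue $\mu=\mu_j=\dots=\mu_{j+m-1}$ of multiplicity $m$, with the eigenspace $\cE$. The new terms are given by two symmetric operators $B$ and $D$ in $\cE$. The first one is defined by
\[
(B\psi,\psi)_{L^2(S)}:=\int_\Gamma|\partial_\bn\psi|^2 .
\]
The second one is defined when $\Gamma$ is $C^2$. In that case each $\psi\in\cE$ determines a unique $\chi_\psi\in H^1(S)$, orthogonal to $\cE$ in $L^2(S)$, such that
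\begin{equation}\label{eq-chi}
(-\Delta+V-\mu)\chi_\psi=-B\psi\ \text{ in }S,\qquad \chi_\psi=\partial_\bn\psi\ \text{ on }\Gamma,
\end{equation}
see Subsection~\ref{s:choice}. Let $\kappa$ be the sum of the principal curvatures of $\Gamma$ in $\Sigma$, with the sign for which $\kappa=n-1$ on a flat unit ball. We set
\begin{multline*}
(D\psi,\psi)_{L^2(S)}:=\Big(1+\frac2\pi\Big)^2\Big(\fa_\mu(\chi_\psi,\chi_\psi)+\frac12\int_\Gamma\kappa\,|\partial_\bn\psi|^2\Big)\\
+\int_S\big(6|A\nabla\psi|^2+2V_2\psi^2\big)d\sigma .
\end{multline*}
Our main result is the following.

\begin{theorem}\label{thmain}
Let $\Gamma$ be Lipschitz. Then for $i=1,\dots,m$ and $\beta\to+\infty$ one has
\begin{equation}\label{eq-main1}
E_{j+i-1}(\beta)=-\frac{\beta^2}4+\mu+\Big(1+\frac2\pi\Big)\frac{\Lambda_i(-B)}{\beta}+o\Big(\frac1\beta\Big).
\end{equation}
If $\Gamma$ is of class $C^2$, then
\begin{equation}\label{eq-main2}
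E_{j+i-1}(\beta)=-\frac{\beta^2}4+\mu+\Lambda_i\Big(-\Big(1+\frac2\pi\Big)\frac B\beta+\frac D{\beta^2}\Big)+o\Big(\frac1{\beta^2}\Big).
\end{equation}
\end{theorem}

For a simple eigenvalue, $B$ and $D$ are numbers. In general, the coefficients of $\beta^{-2}$ in \eqref{eq-main2} are the eigenvalues of the compressions of $D$ to the eigenspaces of $B$. If $S$ is connected and $\Gamma\ne\emptyset$, then $B>0$ by unique continuation, so the remainders in \cite{EP,DEKP} have the exact order $\beta^{-1}$. The remainder in \eqref{eq-main1} cannot be improved:

\begin{prop}\label{propopt}
Let $\vartheta(\beta)>0$ tend to zero as $\beta\to+\infty$. There is a bounded Lipschitz domain $S$ in a plane of $\RR^3$ for which the remainder in the expansion \eqref{eq-main1} of $E_1(\beta)$ is not $\cO\big(\vartheta(\beta)/\beta\big)$.
\end{prop}

Comparison with Hadamard's variational formula shows the meaning of \eqref{eq-main1}: the Dirichlet condition is effectively imposed at the distance $(1+2/\pi)/\beta$ outside $S$. This length comes from the threshold solution for a $\delta$-interaction on a half-line in the plane. The trace of that solution satisfies the Milne equation of two-dimensional transport theory, which was studied in \cite{BFPR,dEW}. Its Wiener--Hopf solution and the value $\frac12+\frac1\pi$ of its extrapolation length are given by d'Eon and Williams \cite{dEW}; we rederive them together with the estimates we need. For a straight segment our problem reduces to a convolution operator on a long interval, where corrections of this type go back to Widom \cite{Wi}. Expansions of a similar form are known for Robin Laplacians in the Dirichlet limit, see \cite{BBBT} for smooth and \cite{Og} for Lipschitz domains.

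Both parts of Theorem~\ref{thmain} are proved with trial functions containing a boundary layer, as is customary for thin waveguides, see e.g.\ \cite{CN}. The main obstacle is that a Lipschitz boundary has no normal coordinates in which to write the layer. We write it in terms of the distance to $\Gamma$, integrate by parts along a Lipschitz vector field approximating $\bn$, and control the error by the Minkowski content of $\Gamma$. After the preparations of Section~\ref{s:prep}, this is done in Section~\ref{s:lip}. Section~\ref{s:C2} treats $C^2$ boundaries, and Proposition~\ref{propopt} is proved in Section~\ref{s:opt}.

\section{Preparatory steps}\label{s:prep}

Throughout the paper $\eps:=2/\beta$ is small, and $C,c$ are positive constants independent of $\eps$. For a symmetric form $q$ we write $q(u):=q(u,u)$. Functions from $H^1_0(S)$ are extended by zero.

\subsection{Tubular coordinates}

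We start with the change of variables used in \cite{EY,Ex03,DEKP}. Choose a relatively compact open set $N\subset\Sigma$ with a Lipschitz boundary and with $\overline S\subset N$. Then choose $d>0$ so small that $d|A|\le\frac12$ on $N$ and $F(s,t):=s+t\nu(s)$ is a diffeomorphism of $\Omega:=N\times(-d,d)$ onto its image. On $\Omega$ define
\begin{gather*}
G:=(1+tA)^{-2},\qquad \theta:=\frac12\log\det(1+tA)=\sum_{k\ge1}\frac{(-1)^{k-1}}{2k}\,p_kt^k,\\
\cV:=\partial_t^2\theta+(\partial_t\theta)^2+\dv(G\nabla\theta)+G\nabla\theta\cdot\nabla\theta .
\end{gather*}
As $A$ is $C^2$, the function $\cV$ and all its $t$-derivatives are continuous on $\overline\Omega$. Expanding in $t$ we get, uniformly on $N$,
\begin{equation}\label{eq-taylor}
G=1-2tA+3t^2A^2+\cO(t^3),\qquad \cV=V+tV_1+t^2V_2+\cO(t^3),
\end{equation}
with $V,V_2$ from \eqref{eq-V} and a bounded function $V_1$. For $|t|\ge d$ we put $G:=1$ and $\cV:=V$.

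Let $\widetilde u\in H^1(\RR^{n+1})$ have a compact support in $F(\Omega)$. Then $u:=e^\theta\,\widetilde u\circ F$ has the same $L^2$-norm, and an integration by parts gives
\begin{equation}\label{eq-hhat}
h(\widetilde u)=\int_{N\times\RR}\big(G\nabla u\cdot\nabla u+|\partial_tu|^2+\cV u^2\big)d\sigma\,dt-\beta\int_Su(s,0)^2d\sigma .
\end{equation}
The right-hand side, taken on all of $H^1(N\times\RR)$, generates a self-adjoint operator $\widehat H$. The trace map to $L^2(S)$ is compact, so $\widehat H$ has no essential spectrum below $\inf\cV$.

Denote by $\langle\cdot,\cdot\rangle$ the scalar product in $L^2(\RR)$, and consider on $H^1(\RR)$ the forms
\[
\ft_-(f,g):=\langle f',g'\rangle+\langle f,g\rangle,\qquad \ft_+(f,g):=\ft_-(f,g)-2f(0)g(0).
\]
The operator of $\ft_+$ has the spectrum $\{0\}\cup[1,\infty)$, and its kernel is spanned by
\[
\phi(\tau):=e^{-|\tau|},\qquad \langle\phi,\phi\rangle=1,\quad\langle\tau\phi,\phi\rangle=0,\quad\langle\tau\phi,\tau\phi\rangle=\tfrac12 .
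\]
Put $\ft_s:=\ft_+$ for $s\in S$ and $\ft_s:=\ft_-$ for $s\in N\setminus S$. The dilation $t=\eps\tau$ shows that $\widehat H+\eps^{-2}$ is unitarily equivalent to the operator $Q$ of the form
\[
q(u,v):=\int_{N\times\RR}\big(G(s,\eps\tau)\nabla u\cdot\nabla v+\cV(s,\eps\tau)uv\big)d\sigma\,d\tau+\frac1{\eps^2}\int_N\ft_s(u,v)\,d\sigma
\]
on $\cD:=H^1(N\times\RR)$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm in $L^2(N\times\RR)$ or in $L^2(N)$, and $\|\cdot\|_\Gamma$ for the norm in $L^2(\Gamma)$. Put $q_\mu(u,v):=q(u,v)-\mu(u,v)$ and
\[
\|v\|_\eps^2:=\|v\|^2+\|\nabla v\|^2+\frac1{\eps^2}\int_N\ft_s(v)\,d\sigma .
\]
For a large fixed $C$ this is comparable to $q(v)+C\|v\|^2$, uniformly in $\eps$. With $\bar v(s):=\langle v(s,\cdot),\phi\rangle$ we have
\begin{equation}\label{eq-split}
\|\bar v\|_{H^1(N)}\le\|v\|_\eps,\qquad \|v-\bar v\phi\|^2+\|\bar v\|^2_{L^2(N\setminus S)}\le\eps^2\|v\|^2_\eps .
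\end{equation}

\subsection{Compactness and localization}

The first lemma is a compactness version of the form convergence argument in \cite[Section~3]{DEKP}.

\begin{lemma}\label{lemcomp}
Let $\|v_\eps\|_\eps$ be bounded along a sequence $\eps\to0$. Then there is $f\in H^1_0(S)$ such that, along a subsequence, $v_\eps\to f\phi$ strongly and $\nabla v_\eps\to\phi\nabla f$ weakly in $L^2$. Moreover, $\Lambda_k(Q)\to\mu_k$ for each $k$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq-split} and the compactness of $H^1(N)\subset L^2(N)$. The limit $f$ vanishes on $N\setminus S$, and hence lies in $H^1_0(S)$ because $\Gamma$ is Lipschitz.

For $f\in H^1_0(S)$ we have $q(f\phi)\to\fa_0(f)$, and the bottom of the essential spectrum of $Q$ tends to $+\infty$. By the min-max principle, $\Lambda_k(Q)$ exists for small $\eps$ and $\limsup\Lambda_k(Q)\le\mu_k$. Now take a sequence realizing $\liminf\Lambda_k(Q)$ along which the first $k$ orthonormal eigenfunctions of $Q$ converge, in the above sense, to $f_1\phi,\dots,f_k\phi$. The $f_i$ are orthonormal. Since $G^{1/2}(s,\eps\tau)\to1$ and $\cV(s,\eps\tau)\to V(s)$ pointwise and boundedly, weak lower semicontinuity gives $\fa_0(f)\le\liminf\Lambda_k(Q)\,\|f\|^2$ on their span. Hence $\mu_k\le\liminf\Lambda_k(Q)$.
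\end{proof}

\begin{lemma}\label{lemloc}
For each $k$ the eigenvalue $E_k(\beta)$ exists for large $\beta$, and
$E_k(\beta)=-\beta^2/4+\Lambda_k(Q)+\cO(\eps^3)$.
\end{lemma}

\begin{proof}
Identify $\Omega$ with $F(\Omega)$. Let $T$ be either $H$ or $\widehat H$, with the form $h_T$, and suppose that $\Lambda_k(T)\le-\eps^{-2}/2$. For $u$ in the domain of $T$ and a bounded Lipschitz function $\zeta$ one has
\begin{equation}\label{eq-ims}
h_T(\zeta u)=(Tu,\zeta^2u)_{L^2}+\big\||d\zeta|u\big\|^2_{L^2},
\end{equation}
where $|d\zeta|$ is the length of the full gradient in the metric of $h_T$. If $\zeta$ vanishes near $\overline S$, the left-hand side is at least $-C\|\zeta u\|^2_{L^2}$. For a normalized eigenfunction $u$ with an eigenvalue $E\le-\eps^{-2}/2$ it follows that
\[
\|\zeta u\|_{L^2}\le C_\zeta|E|^{-1/2}\|u\|_{L^2(\supp d\zeta)}.
\]
Iterating with nested cut-offs, we see that the $L^2$-norm of $u$ outside any fixed neighborhood of $\overline S$ is $\cO(|E|^{-p})$ for every $p$.

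Now let $\zeta$ have a compact support in $\Omega$ and equal $1$ near $\overline S$. By \eqref{eq-ims}, multiplication by $\zeta$ changes the norm and the form of a unit vector in the span of the first $k$ eigenfunctions by $\cO(\eps^p)$, for every $p$. By \eqref{eq-hhat} and the min-max principle, the $k$th eigenvalue of the other operator exists and is at most $\Lambda_k(T)+\cO(\eps^3)$. We apply this first to $T=\widehat H$, which is allowed by Lemma~\ref{lemcomp}, and then to $T=H$.
\end{proof}

\subsection{Approximate eigenspaces}

The following is a variant, in the form norm, of the lemma on small eigenvalues of Colin de Verdi\`ere \cite{CdV}; compare \cite{Og}.

\begin{lemma}\label{lemritz}
Let $U:\cE\to\cD$ and $\Theta:\cE\to\cE$ be linear maps depending on $\eps$, such that $\|U\psi-\psi\phi\|\to0$ for each $\psi$ and $\Theta\to0$. Assume that
\[
\big|q_\mu(U\psi,v)+(U\Theta\psi,v)\big|\le\eta\,\|\psi\|\,\|v\|_\eps\quad\text{for all }\psi\in\cE,\ v\in\cD,
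\]
with $\eta=\eta(\eps)\to0$. Then, for small $\eps$ and $i=1,\dots,m$, the number $\Lambda_{j+i-1}(Q)-\mu$ differs by at most $C\eta^2$ from the $i$th min-max value of $q_\mu(U\psi)/\|U\psi\|^2$ on $\cE$. The constant $C$ does not depend on $U$ and $\Theta$.
\end{lemma}

\begin{proof}
Let $P$ be the spectral projector of $Q$ for $\Lambda_j(Q),\dots,\Lambda_{j+m-1}(Q)$, and put $Y:=(1-P)U$. By Lemma~\ref{lemcomp}, the rest of the spectrum stays at a positive distance from $\mu$. Hence $v:=\sgn(Q-\mu)Y\psi$ satisfies
\[
Pv=0,\qquad q_\mu(Y\psi,v)\ge c\|Y\psi\|_\eps^2,\qquad\|v\|_\eps\le C\|Y\psi\|_\eps .
\]
Inserting this $v$ into the assumption, we see that the norm $y$ of $Y:\cE\to(\cD,\|\cdot\|_\eps)$ obeys $y\le C(\eta+y\|\Theta\|)$. Thus $y\le2C\eta$ for small $\eps$. For $\|\psi\|=1$ we get
\[
q_\mu(U\psi)=q_\mu(PU\psi)+\cO(\eta^2),\qquad\|U\psi\|^2=\|PU\psi\|^2+\cO(\eta^2).
\]
As $\|U\psi\|\to1$, the map $PU$ is a bijection of $\cE$ onto the range of $P$, and the Rayleigh quotients of $U\psi$ and $PU\psi$ differ by $\cO(\eta^2)$. The claim follows from the min-max principle on the range of $P$.
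\end{proof}

\section{Eigenvalue asymptotics for a Lipschitz boundary}\label{s:lip}

\subsection{Ingredients of the proof}

We first state the auxiliary results and derive \eqref{eq-main1} from them. The proofs of Lemmata~\ref{lemW} and~\ref{lemmink} are postponed to Subsections~\ref{s:proofW} and~\ref{s:proofmink}. Put
\[
\ell:=\frac12+\frac1\pi,\qquad\text{so that}\quad \ell\eps=\Big(1+\frac2\pi\Big)\frac1\beta .
\]
The first lemma provides the profile of the boundary layer.

\begin{lemma}\label{lemW}
There is a continuous map $W:\RR\to H^1(\RR)$ whose values are even functions of $\tau$, which is $C^1$ as an $L^2(\RR)$-valued map on $(-\infty,0]$ and on $[0,\infty)$, and which has the following properties.
\begin{itemize}
\item[(a)] For $f\in H^1(\RR)$ and $\pm x>0$ one has $\frac{d}{dx}\langle W'(x),f\rangle=\ft_\pm\big(W(x),f\big)$. Moreover, $W'(0-)-W'(0+)=\phi$.
\item[(b)] For $x\neq0$ and $\widetilde W(x):=W(x)-\ell\,1_{\{x>0\}}\phi$ one has
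\[
\|\widetilde W(x)\|_{H^1(\RR)}+\|\tau\widetilde W(x)\|_{L^2(\RR)}+\big\|(1+|\tau|)W'(x)\big\|_{L^2(\RR)}\le Ce^{-|x|/2}.
\]
\item[(c)] $\langle W(0),\phi\rangle=\ell$.
\end{itemize}
\end{lemma}

Fix a small $r_0>0$. Using the geodesic distance of $\Sigma$, put $\rho:=\min\{\dist(\cdot,\Gamma),r_0\}$ on $S$ and $\rho:=-\min\{\dist(\cdot,\Gamma),r_0\}$ on $N\setminus S$. This function is Lipschitz, with $|\nabla\rho|\le1$. Define
\[
\omega:=e^{-|\rho|/(4\eps)},\qquad W_\eps:=W(\rho/\eps),\qquad W'_\eps:=W'(\rho/\eps).
\]
By Lemma~\ref{lemW}(b), at each $s\in N\setminus\Gamma$ we have
\begin{equation}\label{eq-Wb}
\|W'_\eps\|_{L^2(\RR)}+\ft_s(W_\eps)^{1/2}\le C\omega^2,\qquad W_\eps\to\ell\,1_S\,\phi\ \text{ boundedly in }L^2(\RR).
\end{equation}

We call a tangent vector field $X$ \emph{admissible} if it is Lipschitz, has a compact support in $N$, and satisfies $|X|\le1$. The next lemma says that if $X$ is close to $\bn$ on $\Gamma$, then it is close to $\nabla\rho$ on average in the layer.

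\begin{lemma}\label{lemmink}
For every admissible $X$,
\[
\limsup_{\eps\to0}\frac1\eps\int_N\omega^4\,(1-X\cdot\nabla\rho)\,d\sigma\le2\int_\Gamma(1-X\cdot\bn).
\]
\end{lemma}

\begin{lemma}\label{lemtrace}
For $f\in H^1(N)$ and $v\in\cD$ one has
\[
\|\omega f\|\le C\big(\eps^{1/2}\|f\|_\Gamma+\eps\|f\|_{H^1(N)}\big),\quad
\|\bar v\|_\Gamma\le C\eps^{1/2}\|v\|_\eps,\quad
\|\omega v\|\le C\eps\|v\|_\eps .
\]
\end{lemma}

\begin{proof}
Cover $\Gamma$ by finitely many bi-Lipschitz coordinate cylinders $(y,r)$ in which $S=\{r>0\}$ and $|\rho|\ge c|r|$. Outside them $\omega$ is exponentially small. In each of them, for almost every $y$,
\[
|f(y,r)-f(y,0)|^2\le|r|\int|\partial_rf(y,r')|^2dr' .
\]
Integration against $e^{-c|r|/(2\eps)}dr\,dy$ gives the first inequality. Averaging over $-\eps<r<0$ instead gives
\[
\|f\|_\Gamma^2\le C\big(\eps^{-1}\|f\|^2_{L^2(N\setminus S)}+\eps\|f\|^2_{H^1(N)}\big).
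\]
With $f=\bar v$ and \eqref{eq-split} this is the second inequality. The third follows from the first two and from $\|\omega v\|\le\|\omega\bar v\|+\|v-\bar v\phi\|$.
\end{proof}

Finally, we use a theorem of Ne\v cas: on a Lipschitz domain, a function $\psi\in H^1_0(S)$ with $\Delta\psi\in L^2(S)$ has its conormal derivative in $L^2(\Gamma)$. This is \cite[Theorem~4.24]{McL}, applied in local charts. Thus $B$ is well defined, and
\begin{equation}\label{eq-green}
\fa_\mu(\psi,f)=-\int_\Gamma f\,\partial_\bn\psi\qquad\text{for }\psi\in\cE,\ f\in H^1(S).
\end{equation}

\subsection{Trial functions}

For $\psi\in\cE$ and $\chi\in H^1(N)$, both independent of $\eps$, put
\begin{equation}\label{eq-trial}
u:=\psi\phi+w\in\cD,\qquad w:=\eps\chi W_\eps .
\end{equation}
Since $\nabla w=\chi W'_\eps\nabla\rho+\eps W_\eps\nabla\chi$, Lemmata~\ref{lemW} and~\ref{lemtrace} give
\begin{equation}\label{eq-w}
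\big\|(1+|\tau|)w\big\|\le C\eps\|\chi\|,\qquad
\|w\|_\eps+\|\tau\nabla w\|\le C\big(\eps^{1/2}\|\chi\|_\Gamma+\eps\|\chi\|_{H^1(N)}\big).
\end{equation}
Given an admissible $X$, define the following functionals of $v\in\cD$:
\begin{align*}
R_1(v)&:=\int_\Gamma(\chi\,X\cdot\bn-\partial_\bn\psi)\,\bar v,\\
R_2(v)&:=\int_N\chi\Big(\big\langle W'_\eps,(\nabla\rho-X)\cdot\nabla v\big\rangle+\frac{1-X\cdot\nabla\rho}{\eps}\,\ft_s(W_\eps,v)\Big)d\sigma,\\
R_3(v)&:=-\int_N\dv(\chi X)\,\langle W'_\eps,v\rangle\,d\sigma,\\
R_4(v)&:=\eps\int_N\big\langle W_\eps,\nabla\chi\cdot\nabla v+(V-\mu)\chi v\big\rangle\,d\sigma,\\
R_5(v)&:=\int_{N\times\RR}\Big(\big(G(s,\eps\tau)-1\big)\nabla u\cdot\nabla v+\big(\cV(s,\eps\tau)-V\big)uv\Big)d\sigma\,d\tau .
\end{align*}

\begin{lemma}\label{lemres}
For all $v\in\cD$ one has
\begin{equation}\label{eq-res}
q_\mu(u,v)=\sum_{k=1}^5R_k(v),\qquad |R_3(v)|+|R_4(v)|+|R_5(v)|\le C'\eps\|v\|_\eps,
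\end{equation}
where $C'$ may depend on $\psi,\chi,X$ but not on $\eps$. Moreover,
\begin{equation}\label{eq-energy}
q_\mu(u)=-\ell\eps\int_\Gamma\chi\,\partial_\bn\psi+\sum_{k=1}^4R_k(w)+\frac{\eps^2}2\int_S\big(3|A\nabla\psi|^2+V_2\psi^2\big)d\sigma+o(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $q^0_\mu$ be the form $q_\mu$ with $G$ and $\cV$ replaced by $1$ and $V$, so that $q_\mu(u,v)=q_\mu^0(u,v)+R_5(v)$. From $\ft_+(\phi,\cdot)=0$ and \eqref{eq-green} we get
\begin{equation}\label{eq-r1}
q_\mu^0(\psi\phi,v)=\fa_\mu(\psi,\bar v)=-\int_\Gamma\bar v\,\partial_\bn\psi ,
\end{equation}
and the expression for $\nabla w$ gives
\begin{equation}\label{eq-r2}
q^0_\mu(w,v)=\int_N\chi\Big(\langle W'_\eps,\nabla\rho\cdot\nabla v\rangle+\frac1\eps\,\ft_s(W_\eps,v)\Big)d\sigma+R_4(v).
\end{equation}
Apply the divergence theorem to $\langle W'_\eps,v\rangle\chi X$, separately on $S$ and on $N\setminus\overline S$. By Lemma~\ref{lemW}(a),
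\begin{equation}\label{eq-r3}
\int_N\chi\Big(\langle W'_\eps,X\cdot\nabla v\rangle+\frac{X\cdot\nabla\rho}\eps\,\ft_s(W_\eps,v)\Big)d\sigma=R_3(v)+\int_\Gamma\chi\,(X\cdot\bn)\,\bar v .
\end{equation}
To justify this, take first a Lipschitz $\chi$ and $v=g(s)f(\tau)$ with $g$ Lipschitz and $f\in H^1(\RR)$. The field is then Lipschitz on each of the two sets. The general case follows by linearity and density. Equations \eqref{eq-r1}--\eqref{eq-r3} give $q^0_\mu(u,v)=R_1(v)+\dots+R_4(v)$, which is the identity in \eqref{eq-res}.

The bound for $R_3$ follows from \eqref{eq-Wb} and $\|\omega v\|\le C\eps\|v\|_\eps$, and the bound for $R_4$ from the boundedness of $W$. For $R_5$ we use $|G-1|+|\cV-V|\le C\eps|\tau|$ and the convergence
\begin{equation}\label{eq-tauu}
\tau u\to\tau\phi\psi,\qquad\tau\nabla u\to\tau\phi\nabla\psi\qquad\text{in }L^2(N\times\RR),
\end{equation}
which holds by \eqref{eq-w}.

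To prove \eqref{eq-energy}, write $q_\mu(u)=q^0_\mu(\psi\phi,u)+q^0_\mu(u,w)+R_5(u)$. By Lemma~\ref{lemW}(c) we have $\bar u=\ell\eps\chi$ on $\Gamma$, so the first two summands are the first two terms of \eqref{eq-energy}. As $u$ is even in $\tau$, in $R_5(u)$ one may replace $G-1$ and $\cV-V$ by their even parts in $\tau$. By \eqref{eq-taylor}, these parts divided by $\eps^2\tau^2$ are bounded and converge pointwise to $3A^2$ and $V_2$. Now \eqref{eq-tauu} and $\langle\tau\phi,\tau\phi\rangle=\frac12$ give the third term.
\end{proof}

\subsection{The three-term expansion}

\begin{prop}\label{prop1}
If $\Gamma$ is Lipschitz, then \eqref{eq-main1} holds.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$. In this proof $\psi$ ranges over the unit sphere of $\cE$, the constants $C$ do not depend on $\delta$, and $\eps$ is below a threshold which does.

Traces of Lipschitz functions are dense in $L^2(\Gamma)$. Hence we can choose Lipschitz functions $\chi$ on $N$, depending linearly on $\psi$, with $\|\chi-\partial_\bn\psi\|_\Gamma\le\delta$. Next, approximate $\bn$ in $L^2(\Gamma)$ by a compactly supported Lipschitz field $X_0$ and put $X:=X_0/\max\{1,|X_0|\}$. This gives an admissible $X$ such that, for all $\psi$,
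\[
\|\chi\|_\infty^2\int_\Gamma(1-X\cdot\bn)\le\delta^2 .
\]
Any vectors $a,b$ of length at most one satisfy
\[
|a-b|^2\le2(1-a\cdot b),\qquad(1-a\cdot b)^2\le2(1-a\cdot b).
\]
Therefore $\|\chi X\cdot\bn-\partial_\bn\psi\|_\Gamma\le3\delta$, and Lemma~\ref{lemtrace} gives $|R_1(v)|\le C\delta\eps^{1/2}\|v\|_\eps$. The same two inequalities, \eqref{eq-Wb}, the Cauchy--Schwarz inequality for $\ft_s$ and Lemma~\ref{lemmink} give
\[
|R_2(v)|\le C\|\chi\|_\infty\Big(\int_N\omega^4(1-X\cdot\nabla\rho)\,d\sigma\Big)^{1/2}\|v\|_\eps\le C\delta\eps^{1/2}\|v\|_\eps .
\]
By \eqref{eq-res}, the functionals $R_3,R_4,R_5$ obey the same bound for small $\eps$. So Lemma~\ref{lemritz} applies to $U\psi:=u$, with $\Theta=0$ and $\eta=C\delta\eps^{1/2}$.

By \eqref{eq-w} we have $\|u\|\to1$ and $\|w\|_\eps\le C\eps^{1/2}$. Hence $|R_k(w)|\le C\delta\eps$, and \eqref{eq-energy} yields
\[
\Big|\frac{q_\mu(u)}{\|u\|^2}+\ell\eps(B\psi,\psi)\Big|\le C\delta\eps .
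\]
It follows that $|\Lambda_{j+i-1}(Q)-\mu-\ell\eps\Lambda_i(-B)|\le C\delta\eps$ for small $\eps$. As $\delta$ is arbitrary, Lemma~\ref{lemloc} gives \eqref{eq-main1}.
\end{proof}

\subsection{Proof of Lemma \ref{lemW}}\label{s:proofW}

We construct a solution of $(1-\partial_x^2-\partial_\tau^2)Z=2\cdot1_{\{x>0\}}\delta(\tau)Z$ which behaves like $(x+\ell)\phi(\tau)$ as $x\to+\infty$. Its trace $z$ on the half-line is found by the Wiener--Hopf method, as in \cite[Section~3]{dEW}.

Let $\cL f(p):=\int_\RR e^{-px}f(x)\,dx$. The function $\lambda(p):=\log\big(1+(1-p^2)^{-1/2}\big)$ is even and holomorphic in the strip $|\Re p|<1$, real on the imaginary axis, and $\cO(1/|p|)$ at infinity. By the Paley--Wiener theorem, $\lambda=\cL g$ for a real even $g$ such that $e^{a|x|}g$ belongs to $L^2(\RR)$ for all $a<1$, and hence to $L^1(\RR)$ for all $a<1$. Put $g_+:=1_{\{x>0\}}g$ and $b:=\exp\cL g_+$. The convolution series $m_\pm:=\sum_{k\ge0}(\pm g_+)^{*k}/k!$ define signed measures on $[0,\infty)$, with no atoms except at $0$, such that
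\[
\cL m_\pm=b^{\pm1},\qquad\int e^{ax}d|m_\pm|(x)<\infty\quad\text{for }a<1 .
\]
Since $b(p)b(-p)=e^{\lambda(p)}$, we have
\begin{equation}\label{eq-fact}
1-(1-p^2)^{-1/2}=\frac{-p^2}{(1-p^2)\,b(p)\,b(-p)},\qquad|\Re p|<1 .
\end{equation}
Define $z(x):=0$ for $x<0$ and
\[
z(x):=\frac1{b(0)}\int_{[0,x]}(1+x-y)\,dm_+(y)\quad\text{for }x\ge0 .
\]
Then $z$ is continuous on $[0,\infty)$, and $\cL z(p)=(1+p)b(p)/\big(p^2b(0)\big)$ for $\Re p>0$. As $x\to+\infty$, we have $z(x)=x+1+b'(0)/b(0)+\cO(e^{-x/2})$. To find the constant we use $|x|=\frac2\pi\int_0^\infty(1-\cos x\xi)\,\xi^{-2}d\xi$, integrate by parts, and substitute $\xi=\tan\alpha$:
\begin{align*}
-\frac{b'(0)}{b(0)}&=\frac12\int_\RR|x|g(x)\,dx=\frac1\pi\int_0^\infty\frac{\lambda(0)-\lambda(i\xi)}{\xi^2}\,d\xi\\
&=\frac1\pi\int_0^\infty\frac{d\xi}{(1+\xi^2)\big(1+\sqrt{1+\xi^2}\big)}
=\frac1\pi\int_0^{\pi/2}\frac{\cos\alpha\,d\alpha}{1+\cos\alpha}=\frac12-\frac1\pi .
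\end{align*}
Thus $1+b'(0)/b(0)=\ell$, and for all $x\in\RR$ we have
\begin{equation}\label{eq-z}
|z(x)|\le Ce^{x/2},\qquad|z(x)-x-\ell|\le Ce^{-x/2}.
\end{equation}

Let $\widehat f(k):=\int e^{-ik\tau}f(\tau)\,d\tau$ and $\gamma:=\sqrt{1+k^2}$. For a function $\zeta$ of at most linear growth define $Z_\zeta(x,\tau)$, which is real and even in $\tau$, by
\[
\widehat Z_\zeta(x,k):=\frac1\gamma\int_\RR e^{-\gamma|x-y|}\zeta(y)\,dy .
\]
If $|\zeta(y)|\le Ce^{\pm y/2}$ on $\RR$, then differentiation under the integral sign gives
\begin{equation}\label{eq-Zb}
\gamma^2\big(|\widehat Z_\zeta|+|\partial_k\widehat Z_\zeta|\big)+\gamma\big(|\partial_x\widehat Z_\zeta|+|\partial_k\partial_x\widehat Z_\zeta|\big)\le Ce^{\pm x/2}.
\end{equation}
Put $Z(x):=Z_z(x,\cdot)$ and $W(x):=Z(x)-\max\{x,0\}\phi$. By \eqref{eq-z}, \eqref{eq-Zb} and dominated convergence, $Z$ is continuous with values in $H^1(\RR)$ and $C^1$ with values in $L^2(\RR)$. This gives the stated regularity of $W$ and the jump of $W'$.

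Since $\widehat\phi=2\gamma^{-2}$, the function $\zeta(y)=y+\ell$ produces $Z_\zeta=(x+\ell)\phi$. Hence $\widetilde W=Z_\zeta$, with $\zeta=z$ for $x<0$ and with $\zeta(y)=z(y)-y-\ell$ for $x>0$. Now (b) follows from \eqref{eq-z}, \eqref{eq-Zb} and the Plancherel theorem.

Next, $\partial_x^2\widehat Z_z=\gamma^2\widehat Z_z-2z$. For $f\in H^1(\RR)$ we have $\widehat f\in L^1(\RR)$, and therefore
\[
\frac d{dx}\langle Z'(x),f\rangle=\ft_-\big(Z(x),f\big)-2z(x)f(0),\qquad x\ne0 .
\]
As $\ft_+(\phi,\cdot)=0$, property (a) will follow once we show that $z(x)=Z_z(x,0)$ for $x>0$. For $0<\Re p<1$, the transform of $Z_z(\cdot,0)$ equals
\[
\cL z(p)\cdot\frac1{2\pi}\int_\RR\frac{2\,dk}{1+k^2-p^2}=\frac{\cL z(p)}{\sqrt{1-p^2}} .
\]
By \eqref{eq-fact}, the transform of $z-Z_z(\cdot,0)$ is then $-1/\big(b(0)(1-p)b(-p)\big)$. Up to a constant factor, this is the transform of the convolution of $e^x1_{\{x<0\}}$ with the reflection of $m_-$. That convolution is supported in $(-\infty,0]$, which proves (a).

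Finally, (a) with $f=\phi$ shows that $\langle W(x),\phi\rangle$ is affine on $[0,\infty)$. By (b) it tends to $\ell$, so it is constant, and (c) follows.\hfill$\square$

\subsection{Proof of Lemma \ref{lemmink}}\label{s:proofmink}

Write $|\Gamma|:=\int_\Gamma1$ and $v(r):=\sigma\{s\in N:|\rho(s)|<r\}$. We claim that
\begin{equation}\label{eq-mink}
\limsup_{r\to0}v(r)/r\le2|\Gamma| .
\end{equation}
This is obvious for $n=1$. For $n\ge2$ we use \cite[Theorem~3.2.39]{Fed}: if a compact set $K\subset\RR^n$ is a Lipschitz image of a bounded subset of $\RR^{n-1}$, then its $r$-neighborhood has the volume $2r\mathcal H^{n-1}(K)+o(r)$. Given $\delta>0$, cover $\Gamma$ by finitely many compact subsets whose measures add up to $|\Gamma|$, each lying in a $(1+\delta)$-bi-Lipschitz chart of $\Sigma$. The $r$-neighborhood of $\Gamma$ is the union of their $r$-neighborhoods. Applying the theorem in each chart gives \eqref{eq-mink} up to a factor $(1+\delta)^{2n}$, and we let $\delta\to0$.

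In particular $v(r)\le Cr$ for all $r>0$, so Fatou's lemma gives
\[
\limsup_{\eps\to0}\frac1\eps\int_N\omega^4d\sigma=\limsup_{\eps\to0}\int_0^\infty e^{-x}\,\frac{v(\eps x)}\eps\,dx\le2|\Gamma| .
\]
On the other hand, $\eps^{-1}\omega^4\nabla\rho=-(\sgn\rho)\nabla(\omega^4)$. The divergence theorem on $S$ and on $N\setminus\overline S$ yields
\[
\frac1\eps\int_N\omega^4X\cdot\nabla\rho\,d\sigma=2\int_\Gamma X\cdot\bn+\int_N(\sgn\rho)\,\omega^4\dv X\,d\sigma .
\]
The last integral tends to zero, and the lemma follows by subtraction.\hfill$\square$

\section{Eigenvalue asymptotics for a $C^2$ boundary}\label{s:C2}

\subsection{Choice of the trial functions}\label{s:choice}

Let $\Gamma$ be $C^2$. The normal exponential map of $\Gamma$ in $\Sigma$ and its velocity field are then $C^1$. Hence near $\Gamma$ the function $\rho$ is $C^2$ with $|\nabla\rho|=1$, and on $\Gamma$ we have $\nabla\rho=\bn$ and $\Delta\rho=-\kappa$. Multiplying $\nabla\rho$ by a cut-off function, we obtain an admissible $C^1$ field $X$ which equals $\nabla\rho$ near $\Gamma$.

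Let us check that \eqref{eq-chi} is solvable. By elliptic regularity $\cE\subset H^2(S)$, so $\chi_0:=X\cdot\nabla\psi$ lies in $H^1(S)$ and has the trace $\partial_\bn\psi$. For $\chi_1:=\chi_\psi-\chi_0\in H^1_0(S)$ the problem reads
\[
\fa_\mu(\chi_1,f)=-(B\psi,f)-\fa_\mu(\chi_0,f)\qquad\text{for all }f\in H^1_0(S).
\]
By \eqref{eq-green} the right-hand side vanishes for $f\in\cE$. The Fredholm alternative gives a solution, and the condition $\chi_\psi\perp\cE$ makes it unique.

We extend $\chi_\psi$ to a function $\chi\in H^1(N)$, linearly in $\psi$, and define $U\psi:=u$ by \eqref{eq-trial}. With these choices,
\begin{equation}\label{eq-R12}
R_1=0,\qquad|R_2(v)|\le Ce^{-c/\eps}\|\psi\|\,\|v\|_\eps ,
\end{equation}
since the integrand of $R_2$ vanishes near $\Gamma$.

\subsection{The four-term expansion}

\begin{lemma}\label{lemres2}
The assumptions of Lemma~\ref{lemritz} hold with $\Theta=\ell\eps B$ and $\eta=o(\eps)$.
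\end{lemma}

\begin{proof}
As $\dim\cE<\infty$, we may fix $\psi$. It is enough to show that any sequence $v_\eps$ with $\eps\to0$ and $\|v_\eps\|_\eps\le1$ has a subsequence along which
\begin{equation}\label{eq-goal}
\frac1\eps\sum_{k=1}^5R_k(v_\eps)+\ell\,(UB\psi,v_\eps)\to0 .
\end{equation}
Take the subsequence and the function $f\in H^1_0(S)$ from Lemma~\ref{lemcomp}. The terms with $k=1,2$ tend to zero by \eqref{eq-R12}. By \eqref{eq-Wb}, Lemma~\ref{lemtrace} and dominated convergence,
\[
|R_3(v_\eps)|\le C\|\omega\dv(\chi X)\|\,\|\omega v_\eps\|=o(\eps).
\]
By \eqref{eq-taylor} and \eqref{eq-tauu}, the functions $\eps^{-1}(G-1)\nabla u$ and $\eps^{-1}(\cV-V)u$ converge in $L^2$ to $-2\tau\phi A\nabla\psi$ and $\tau\phi V_1\psi$. These limits are odd in $\tau$, while the weak limits of $\nabla v_\eps$ and $v_\eps$ are even. Hence $R_5(v_\eps)=o(\eps)$. Finally, \eqref{eq-Wb} and \eqref{eq-chi} give
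\[
\eps^{-1}R_4(v_\eps)\to\ell\,\fa_\mu(\chi_\psi,f)=-\ell\,(B\psi,f),
\]
while $(UB\psi,v_\eps)\to(B\psi,f)$. This proves \eqref{eq-goal}.
\end{proof}

\begin{prop}\label{prop2}
If $\Gamma$ is of class $C^2$, then \eqref{eq-main2} holds.
\end{prop}

\begin{proof}
We evaluate \eqref{eq-energy} for $\|\psi\|=1$. Its first term is $-\ell\eps(B\psi,\psi)$, and $R_1(w)+R_2(w)$ is exponentially small. Inserting $w=\eps\chi W_\eps$ into the definitions we find
\begin{multline*}
R_3(w)+R_4(w)=\eps\int_N\chi\nabla\chi\cdot(\nabla\rho-X)\,\langle W'_\eps,W_\eps\rangle\,d\sigma
-\eps\int_N\chi^2\dv X\,\langle W'_\eps,W_\eps\rangle\,d\sigma\\
+\eps^2\int_N\langle W_\eps,W_\eps\rangle\big(|\nabla\chi|^2+(V-\mu)\chi^2\big)d\sigma .
\end{multline*}
The first summand is exponentially small, because $X=\nabla\rho$ near $\Gamma$. By \eqref{eq-Wb}, the third one equals $\ell^2\eps^2\fa_\mu(\chi_\psi)+o(\eps^2)$.

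For the second one, put $I(r):=\int_{\{\rho=r\}}\chi^2\dv X$ for small $|r|$. This function is continuous, since $\chi\in H^1(N)$ and $\dv X$ is continuous, and $I(0)=-\int_\Gamma\kappa|\partial_\bn\psi|^2$. The function $\langle W',W\rangle$ decays exponentially at $\pm\infty$. It is the derivative of $\frac12\langle W,W\rangle$, so its integral over $\RR$ is $\ell^2/2$. By the coarea formula and dominated convergence, the second summand equals
\[
-\eps^2I(0)\int_\RR\langle W'(x),W(x)\rangle\,dx+o(\eps^2)=\frac{\ell^2\eps^2}2\int_\Gamma\kappa\,|\partial_\bn\psi|^2+o(\eps^2).
\]
Collecting the terms and using $2\ell=1+2/\pi$, we obtain
\[
q_\mu(u)=-\ell\eps(B\psi,\psi)+\frac{\eps^2}4(D\psi,\psi)+o(\eps^2).
\]
Moreover, $\|u\|^2=1+2\ell\eps(\psi,\chi_\psi)_{L^2(S)}+o(\eps)=1+o(\eps)$. Both expansions concern quadratic forms on the finite-dimensional space $\cE$, so they are uniform on its unit sphere. Thus $q_\mu(u)/\|u\|^2$ has the same expansion as $q_\mu(u)$, and \eqref{eq-main2} follows from Lemmata~\ref{lemres2}, \ref{lemritz} and~\ref{lemloc}.
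\end{proof}

Propositions~\ref{prop1} and~\ref{prop2} together prove Theorem~\ref{thmain}.

\begin{remark}
Let $S$ be the unit ball of a hyperplane. Then $B=2\mu$ and $\chi_\psi=-x\cdot\nabla\psi-\frac n2\psi$. Green's formula gives $\fa_\mu(\chi_\psi)=(4-n)\mu\|\psi\|^2$, and so $D=3(1+2/\pi)^2\mu$. Hence, for every $j$,
\[
E_j(\beta)=-\frac{\beta^2}4+\mu_j\Big(1+\frac{1+2/\pi}\beta\Big)^{-2}+o\Big(\frac1{\beta^2}\Big).
\]
The second term is the $j$th Dirichlet eigenvalue of the ball of radius $1+(1+2/\pi)/\beta$.
\end{remark}

\section{Optimality of the remainder}\label{s:opt}

We prove Proposition~\ref{propopt} by a category argument. The point is that a fine sawtooth on the boundary hardly changes the eigenvalues, but changes $B$ by a fixed factor. Oscillating boundaries were used in a related way by Kozlov and Thim \cite{KT} in their study of Hadamard's formula.

Let $\cX$ be the complete metric space of $2\pi$-periodic functions with Lipschitz constant at most one, with the uniform distance. For $g\in\cX$ let $S_g$ be the planar Lipschitz domain given in polar coordinates by $r<e^{g(\alpha)}$. Let $\psi_g$ be its positive normalized Dirichlet ground state, and put
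\[
B(g):=\int_{\partial S_g}|\partial_\bn\psi_g|^2,\qquad\Phi_\beta(g):=\beta\Big(E_1(\beta,S_g)+\frac{\beta^2}4-\mu_1(S_g)\Big),
\]
where $E_1$ is understood as the bottom of the spectrum. By Theorem~\ref{thmain}, $\Phi_\beta(g)\to-2\ell B(g)$ for each $g$.

Each $\Phi_\beta$ is continuous on $\cX$. Indeed, $\|g-\widetilde g\|_\infty\le a$ implies $e^{-a}S_g\subset S_{\widetilde g}\subset e^aS_g$. Both $E_1$ and $\mu_1$ are monotone with respect to inclusion, and
\[
E_1(\beta,tS)=t^{-2}E_1(t\beta,S),\qquad\mu_1(tS)=t^{-2}\mu_1(S).
\]
It remains to note that $E_1$ is concave, hence continuous, in $\beta$.

Suppose that the proposition fails, so that $\Phi_\beta(g)+2\ell B(g)=\cO(\vartheta(\beta))$ for every $g\in\cX$. Then the closed sets
\[
\cX_k:=\big\{g:\ |\Phi_\beta(g)-\Phi_{\beta'}(g)|\le k\vartheta(\beta)+k\vartheta(\beta')\text{ for all }\beta,\beta'\ge k\big\},\qquad k\in\mathbb N,
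\]
cover $\cX$. By Baire's theorem one of them contains an open ball. On that ball $\Phi_\beta$ converges uniformly, so $B$ is continuous there. The ball contains a smooth $g$ with $|g'|\le1-\delta$ for some $\delta\in(0,1)$. Put
\[
g_k(\alpha):=g(\alpha)+\delta\dist\big(\alpha,\tfrac{2\pi}k\mathbb Z\big).
\]
Then $g_k\to g$ in $\cX$, and hence $B(g_k)\to B(g)$.

We also have $\psi_{g_k}\to\psi_g$ in $H^1(\RR^2)$. Indeed, $\|\nabla\psi_{g_k}\|^2=\mu_1(S_{g_k})\to\mu_1(S_g)$. Every weak limit point is therefore a non-negative normalized element of $H^1_0(S_g)$ with energy at most $\mu_1(S_g)$, so it equals $\psi_g$. The convergence of the norms makes the convergence strong.

For a smooth vector field $X$ on $\RR^2$ with the Jacobian matrix $X'$, the ground state $\psi$ of $S=S_g$ or $S=S_{g_k}$ satisfies the Rellich identity
\begin{equation}\label{eq-rellich}
\int_{\partial S}|\partial_\bn\psi|^2\,X\cdot\bn=\int_S\Big(\big(|\nabla\psi|^2-\mu_1\psi^2\big)\dv X-2\,X'\nabla\psi\cdot\nabla\psi\Big)dx .
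\end{equation}
The finitely many corners of $S_{g_k}$ do not contribute. Their angles are less than $2\pi$, so $|\nabla\psi|=\cO(r^{-a})$ with some $a<\frac12$ at the distance $r$ from a corner, see \cite{Gr}. Taking $X(x)=-x$ shows that $B(g)>0$.

Now choose $X$ so that, near $\partial S_g$, it equals the inward normal of $\partial S_g$ at the point with the same polar angle. For large $k$, the angle between $X$ and $\bn$ on $\partial S_{g_k}$ is $|\arctan g_k'-\arctan g'|$, which lies in $[\delta/2,\delta]$ almost everywhere. So the left-hand side of \eqref{eq-rellich} is at most $\cos(\delta/2)B(g_k)$ for $S_{g_k}$, and it equals $B(g)$ for $S_g$. The right-hand sides converge as $k\to\infty$. We conclude that $B(g)\le\cos(\delta/2)B(g)$, a contradiction.\hfill$\square$

\end{document}
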